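# Gevrey well-posedness for $p$-evolution systems with characteristics of variable multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an analogue of Bronshtein's theorem for dispersive equations. It applies to nontrapping $p$-evolution systems with variable coefficients, in any space dimension, whose characteristic roots are real and may change multiplicity. No symmetrizer and no Levi condition is required. The Cauchy problem is well-posed in the Gevrey classes below an explicit index, determined by the maximal multiplicity and by the decay of the coefficients. We show that this index is optimal.

## 1. Introduction and main results

This paper concerns $N\times N$ systems of differential operators
$$P=D_t-A(t,x,D_x),\qquad A=A_0+A_1+\dots+A_{j_0},\qquad x\in\mathbb R^n,\tag{1.1}$$
where $D=-i\partial$ and $j_0\ge1$. We fix integers $p\ge2$ and $d_1,\dots,d_N$, and assume that the $(k,l)$ entry of $A_j(t,x,\xi)$ is homogeneous in $\xi$ of degree $p-j+d_k-d_l$. The choice $d_k=0$ gives systems of Schrödinger or KdV type. The choice $d_k=p(k-1)$ gives scalar equations of order $N$ in $D_t$, written for the vector $(u,D_tu,\dots,D_t^{N-1}u)$. The *characteristic roots* are the eigenvalues of $A_0$. They are homogeneous of degree $p$ in $\xi$.

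For $p=1$, Bronshtein [B2] proved that reality of the roots alone implies well-posedness in the Gevrey classes of order $\theta<r/(r-1)$, where $r$ is the maximal multiplicity. Our purpose is to find the corresponding theorem for $p\ge2$.

In this case the lower order terms must be controlled as $|x|\to\infty$, even for a single root. For scalar equations of first order in time, Gevrey well-posedness under decay assumptions was proved in [KB] for $p=2$. In one space dimension it was proved in [AAC1] for $p=3$ and in [AACM] for all $p$. Necessary conditions are given in [Dr, AAC2], and sufficient conditions for systems in $H^\infty$ are given in [AB]. Multiple roots are studied in [Ag, AM, Za], under restrictions on the lower order terms that depend on the multiplicity. To our knowledge, no earlier theorem allows both variable multiplicities and arbitrary decaying lower order terms for nonsymmetrizable systems.

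We consider the Cauchy problem
$$Pu=f\quad\text{in }[0,T]\times\mathbb R^n,\qquad u(0)=u_0.\tag{1.2}$$
For $\theta>1$ let $H_{\rho;\theta}$ be the space with norm $\|u\|_\rho=\|e^{\rho\langle D\rangle^{1/\theta}}u\|_{L^2}$, and let $\mathcal H^\infty_\theta=\bigcup_{\rho>0}H_{\rho;\theta}$. We call (1.2) *well-posed in* $\mathcal H_\theta^\infty$ if for every $\rho>0$ there are $\rho',C>0$ with the following property. For all $u_0\in H_{\rho;\theta}$ and $f\in C([0,T];H_{\rho;\theta})$ there is a solution $u\in C^1([0,T];H_{\rho';\theta})$, unique in $C([0,T];L^2)$, and
$$\|u(t)\|_{\rho'}^2\le C\Big(\|u_0\|_\rho^2+\int_0^t\|f(s)\|_\rho^2\,ds\Big).\tag{1.3}$$

The coefficients are defined for $t$ in an open interval $J\supset[0,T]$. Suppose that the roots $\lambda_1\le\dots\le\lambda_N$ are real. They are locally Lipschitz by [B1], but need not be smooth, so bicharacteristics must be understood in a generalized sense, cf. [W]. Put
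$$Q=\det(\tau-A_0),\qquad \Sigma=\{X=(t,x,\tau,\xi):\xi\ne0,\ Q(X)=0\},\qquad H_\lambda=\partial_\xi\lambda\cdot\partial_x-\partial_x\lambda\cdot\partial_\xi .$$

**Definition 1.** In the limits below, $k$ is arbitrary and $\lambda_k(t',\cdot)$ is differentiable at $(x',\xi')$.

- For $X\in\Sigma$, let $\mathcal F(X)$ be the convex hull of the limits of $|\xi'|^{1-p}H_{\lambda_k}(t',x',\xi')$ as $(t',x',\lambda_k,\xi')\to X$.
- For $\xi\neq0$, let $V(\tau,\xi)$ be the convex hull of the limits of $|\xi'|^{1-p}\partial_\xi\lambda_k(t',x',\xi')$ as $|x'|\to\infty$ and $(\lambda_k,\xi')\to(\tau,\xi)$.

A *generalized bicharacteristic* is a locally Lipschitz curve $X(s)\in\Sigma$, with $t,\tau$ constant, such that $(\dot x,\dot\xi)\in\mathcal F(X(s))$ almost everywhere. We call $A_0$ *nontrapping* if $0\notin V(\tau,\xi)$ for all $(\tau,\xi)$, and $x(s)$ is unbounded on every generalized bicharacteristic defined on $\mathbb R$.

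For $2\le r\le N$ and $\sigma_1,\dots,\sigma_{j_0}\ge0$, set
$$\Xi_j=1-\frac jr+(p-1)\Big(1-\frac{\sigma_j}r\Big)_+,\qquad \Xi=\max_{1\le j\le j_0}\Xi_j .$$

**Theorem 1.** *Let $\theta>1$ and $\theta\,\Xi<1$. Assume the following on $J\times\mathbb R^n$.*

*(i) There is a constant coefficient symbol $A_\infty(\xi)$ such that each coefficient $a$ of $A_0-A_\infty$ satisfies*
$$|\partial_t^l\partial_x^\beta a|\le C^{l+|\beta|+1}(l!\beta!)^\theta\langle x\rangle^{-\sigma_1-|\beta|}.$$

*(ii) For $j\ge1$, each coefficient $a$ of $A_j$ satisfies*
$$|\partial_t^l\partial_x^\beta a|\le C^{l+|\beta|+1}(l!\beta!)^\theta\langle x\rangle^{-\sigma_j}.$$

*(iii) For $\xi\ne0$, the eigenvalues of $A_0$ and of $A_\infty$ are real and have algebraic multiplicity at most $r$.*

*(iv) $A_0$ is nontrapping.*

*Then (1.2) is well-posed in $\mathcal H_\theta^\infty$.*

The index is optimal for every scalar principal part with constant coefficients and a root of multiplicity $r$.

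**Theorem 2.** *Let $Q(\tau,\xi)=\tau^N+\sum_{k<N}Q_k(\xi)\tau^k$, where $Q_k$ is a homogeneous polynomial of degree $p(N-k)$. Suppose that $Q(\cdot,\xi)$ has only real roots, and has a root $\tau_0$ of multiplicity $r$ at a unit vector $\xi_0$. Let $1\le j\le pN$, $\theta>1$ and $\theta\,\Xi_j\ge1$, the last inequality being strict if $\sigma_j>r$. Then there is a function $b$ with*
$$|\partial^\beta b(x)|\le C^{|\beta|+1}\beta!^\theta\langle x\rangle^{-\sigma_j-|\beta|}$$
*such that the Cauchy problem for $Q(D_t,D_x)-b(x)(\xi_0\cdot D_x)^{pN-j}$ is not well-posed in $\mathcal H^\infty_\theta$ for any $T>0$.*

**Remark 1.** Let $Q$ in Theorem 2 be nontrapping, with maximal multiplicity $r$, and let $\sigma_1\le r$. Then well-posedness holds for all lower order terms satisfying (ii) *if and only if* $\theta\,\Xi<1$. For example, take $(D_t-D_x^3)^2$ and all $\sigma_j=\sigma\in(3/2,2]$. The exact range is $\theta<2/(5-2\sigma)$.

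If all $\sigma_j\ge r$, Theorem 1 gives Bronshtein's index $r/(r-1)$, independently of $p$. Formally setting $r=1$ in $\Xi$ gives the index in the necessary condition of [AAC2].

**Remark 2.** Suppose that $A_0$ and $A_\infty$ are invertible for $\xi\ne0$. Euler's identity $\xi\cdot\partial_\xi\lambda_k=p\lambda_k$ gives $0\notin V(\tau,\xi)$, and for $n=1$ it gives all of (iv). In any dimension, (iv) holds if $|x\cdot\partial_x\lambda_k|\le p'|\lambda_k|$ with $p'<p$, as one sees by differentiating $x\cdot\xi$ along a bicharacteristic. This covers every invertible constant coefficient principal part.

To prove Theorem 1 we work at frequencies $|\xi|\sim1/h$ and conjugate by the exponential of an operator of size $h^{-1/\theta}$. As in [KB, AAC1], a spatial weight controls the zone $\langle x\rangle\lesssim|\xi|^{p-1}$, and a weight decreasing in time controls the rest. The spatial weight is an escape function in the sense of Doi [Do].

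The energy method used in those papers needs a symmetrizer. We show instead that the conjugated *determinant* is invertible in a space-time calculus. This approach comes from the hyperbolic theory [B2, KW]. The difficulty here is that the shift of the roots produced by the weight degenerates as $|x|\to\infty$, and the whole construction has to be uniform in that limit.

Section 2 contains a conjugation theorem, whose proof is deferred to the Appendix. Section 3 constructs the weight, and Section 4 estimates the conjugated operator. Theorems 1 and 2 are proved in Sections 5 and 6.

## 2. Exponentials of pseudodifferential operators

Put $\kappa=1/\theta$. Let $\mathcal G^\theta$ be the class of functions with $\sup|\partial^\alpha a|\le C^{|\alpha|+1}\alpha!^\theta$. A subset is *bounded* if one constant $C$ works for all its elements. All smooth cutoffs are taken in $\mathcal G^\theta$.

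For $0<h\le1$ we use the Weyl quantization
$$\operatorname{op}(a)=a^w(t,x,h^pD_t,hD_x)$$
on $L^2(\mathbb R^{1+n})$, whose norm is written $\|\cdot\|$. The product of symbols is denoted by $\#$.

We write $a\in S(w)$ if all derivatives of $a$ are $O(w)$, uniformly in $h$. If $w_1,w_2$ are order functions, $a\in S(w_1)$ and $b\in S(w_2)$, then the remainder after $l$ terms of the expansion of $a\#b$ lies in $S(h^lw_1w_2)$; see [Zw, Ch. 4].

We also use Hörmander's classes $S(m,\mathfrak g)$ [H, §§18.4–18.6]. Suppose the metric and the weights are slowly varying and temperate, and the Planck function is at most $\hbar\le1$. Then:

- $a\#b-ab\in S(\hbar m_1m_2,\mathfrak g)$ for $a\in S(m_1,\mathfrak g)$ and $b\in S(m_2,\mathfrak g)$;
- symbols in $S(1,\mathfrak g)$ give bounded operators;
- $\operatorname{op}(a)\ge-C\hbar$ if $0\le a\in S(1,\mathfrak g)$ (the sharp Gårding inequality).

For a real scalar $G\in\mathcal G^\theta(\mathbb R^{2n+2})$, define
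$$\Lambda=\delta h^{-\kappa}\operatorname{op}(G),\qquad \mathcal Ta=\delta h^{-\kappa}(G\#a-a\#G).$$
The operator $\Lambda$ is bounded and self-adjoint, so $e^{\pm\Lambda}$ are well defined and inverse to each other.

**Theorem 3.** *The product $\#$ maps bounded subsets of $\mathcal G^\theta$ to bounded subsets, uniformly in $h$. For each bounded $\mathcal B\subset\mathcal G^\theta$ there is $\delta_0>0$ such that, for $|\delta|\le\delta_0$, $a\in\mathcal B$ and $l_0\ge0$,*
$$\Big\|e^\Lambda\operatorname{op}(a)e^{-\Lambda}-\sum_{l<l_0}\frac1{l!}\operatorname{op}(\mathcal T^la)\Big\|\le C_{l_0}h^{l_0(1-\kappa)}.$$

The next lemma is also proved in the Appendix. Here $m_0$ is the largest order of an entry of $A$.

**Lemma 1.** *There is $c_0>0$ such that, for small $\rho\ge0$ and uniformly in $t$,*
$$\|1_S(D_x)Au\|_\rho\le Ce^{-c_0d^\kappa}\|\langle D\rangle^{m_0}u\|_\rho,\qquad d=\operatorname{dist}(S,\operatorname{supp}\hat u),$$
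*for every measurable $S\subset\mathbb R^n$.*

**Lemma 2.** *Let $\zeta(\xi)\in\mathcal G^\theta$ be real, and suppose that $G\le M$ for $\xi\in\operatorname{supp}\zeta$, where $M\in\mathbb R$. If $\delta>0$ and $h$ are small and $\zeta(hD_x)u=u$, then*
$$\|e^\Lambda u\|\le e^{(M+1)\delta h^{-\kappa}}\|u\|.$$

*Proof.* Let $v=e^{s\Lambda}u$ with $0\le s\le1$. By Theorem 3,
$$v=e^{s\Lambda}\operatorname{op}(\zeta)e^{-s\Lambda}v=\operatorname{op}(\zeta)v+O(h^{1-\kappa}\|v\|).$$
Hence, by the sharp Gårding inequality,
$$\langle\operatorname{op}(G-M)v,v\rangle=\langle\operatorname{op}(\zeta^2(G-M))v,v\rangle+O(h^{1-\kappa})\|v\|^2\le\|v\|^2 .$$
Now integrate $\partial_s\|v\|^2=2\langle\Lambda v,v\rangle$. ∎

## 3. Construction of the change of variables

In Sections 3–5 we assume the hypotheses of Theorem 1. Since $\Xi_1<\kappa<1$ and $r\ge2$, we have $\kappa>1/2$ and $\sigma_1>0$. Put
$$\nu=\sigma_1/r,\qquad \mu(x)=\langle x\rangle^{-\nu},\qquad \beta_0=\min\{\kappa-\tfrac12,\ 1-\kappa,\ r(\kappa-\Xi)\}.$$
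Fix $\eta$ with
$$0<\eta\le\nu,\qquad 2N(p-1)\eta<\beta_0.\tag{3.1}$$
Let $J'\subset J$ be a compact interval with $[0,T]$ in its interior. By (i), (iii) and compactness,
$$\lambda_{k+r}-\lambda_k\ge c|\xi|^p\qquad(t\in J',\ k+r\le N),\tag{3.2}$$
and the same holds for the roots of $Q_\infty=\det(\tau-A_\infty)$.

We use Bronshtein's theorem on roots in the following form [B1, PR]. Suppose a monic polynomial of degree at most $N$ has only real roots and has $C^N$ coefficients on a box. Then its ordered roots are Lipschitz on each smaller box. The Lipschitz constant depends only on $N$, the two boxes and the $C^N$ norms of the coefficients.

**Lemma 3.** *For $t\in J'$ and $|\xi|=1$, wherever the derivatives exist,*
$$|\partial_\xi\lambda_k|\le C,\qquad|\partial_t\lambda_k|+\langle x\rangle|\partial_x\lambda_k|\le C\mu(x).$$

*Proof.* Only the second bound, for large $x$, does not follow directly from the theorem just quoted. Fix $\xi$ and a large $x_0$. Put $\mu=\mu(x_0)$ and $x=x_0+\langle x_0\rangle y$ with $|y|<1/2$. For bounded complex $\tau$, the difference $Q-Q_\infty$ and its $(t,y)$-derivatives are $O(\mu^r)$.

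Let $\Omega$ be the union of the discs of radius $C_0\mu$ centered at the roots of $Q_\infty$. If $C_0$ is large, then on $\partial\Omega$
$$|Q_\infty|\ge c(C_0\mu)^r\ge2|Q-Q_\infty|.$$
By Rouché's theorem, $Q$ and $Q_\infty$ have equally many roots in each component $\Omega'$ of $\Omega$.

Choose a real $\tau_0\in\Omega'$ and set $z=(\tau-\tau_0)/\mu$. In this variable $\partial\Omega'$ is bounded and has bounded length. The $l$-th power sum of the rescaled roots of $Q$ in $\Omega'$ is a bounded constant plus
$$-\frac l{2\pi i}\oint_{\partial\Omega'}z^{l-1}\log(Q/Q_\infty)\,dz .$$
Its $(t,y)$-derivatives are therefore bounded. By Newton's identities and Bronshtein's theorem, the rescaled roots are uniformly Lipschitz in $(t,y)$. This is the claim. ∎

Call a function *invariant* if it is unchanged under $(\tau,\xi)\mapsto(s^p\tau,s\xi)$, $s>0$. We write $\dot f\ge c$ at $X\in\Sigma$ if $\langle d_{x,\xi}f(X),\mathsf w\rangle\ge c$ for all $\mathsf w\in\mathcal F(X)$. The sets $\mathcal F(X)$ are compact, convex and locally bounded, and $\mathcal F$ has closed graph.

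**Lemma 4.** *For $t\in J'$ there is a real invariant function $\psi$ of Gevrey order $\theta$ such that $\dot\psi\ge1/2$ on $\Sigma$. It vanishes for large $|\tau|/|\xi|^p$, and has the form $x\cdot v(\tau,\xi)$ for large $|x|$.*

*Proof. Step 1: bounded sets.* We show that for every $R$ there is an invariant $f$ with $\dot f\ge1$ for $|x|\le R$. We use Sullivan's duality argument [Su]. Let
$$\mathcal K=\{(X,\mathsf w):X\in\Sigma,\ t\in J',\ |x|\le R,\ |\xi|=1,\ \mathsf w\in\mathcal F(X)\},$$
which is compact. Let $\pi(X)=(t,x,\tau/|\xi|^p,\xi/|\xi|)$. Suppose that no smooth $f=\varphi\circ\pi$ works. By the Hahn–Banach theorem, some probability measure on $\mathcal K$ annihilates all the functions $\langle d_{x,\xi}f(X),\mathsf w\rangle$.

Let $\mathfrak m$ be its marginal in $X$, and let $\mathsf w(X)\in\mathcal F(X)$ be the conditional mean. The bounded Borel field $\mathsf b=d\pi(\mathsf w)$ satisfies $\operatorname{div}(\mathsf b\,\mathfrak m)=0$. By the superposition principle [AGS, Theorem 8.2.1], for each $S$ there is a probability measure on the integral curves of $\mathsf b$ over $[-S,S]$ whose time marginals all equal $\mathfrak m$.

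Almost every such curve stays in $\operatorname{supp}\mathfrak m$ and spends zero time in any given $\mathfrak m$-null set. Dilate it by the factor $a(s)$ defined by $\dot a=a\,\xi\cdot\mathsf w_\xi$ and $a(0)=1$. The result is a generalized bicharacteristic on $[-S,S]$ with $|x|\le R$ and $|\xi(0)|=1$.

Now let $S\to\infty$. Since $|\dot x|\le C$ and $|\dot\xi|\le C|\xi|$, a subsequence converges locally uniformly. The limit is a generalized bicharacteristic, because $\mathcal F$ has closed graph and convex values. This contradicts (iv). By $C^1$ approximation and a cutoff, we may take $f$ Gevrey and compactly supported in $x$.

*Step 2: large $x$.* Separate $0$ from $V(\tau,\xi)$ by a linear form, and use a finite partition of unity near $\{Q_\infty=0,\ |\xi|=1\}$. This gives an invariant Gevrey vector $v(\tau,\xi)$ such that
$$v(\lambda_k,\xi)\cdot\partial_\xi\lambda_k\ge3|\xi|^{p-1}\qquad\text{for large }|x|.$$
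By Lemma 3, $\psi_0=x\cdot v$ satisfies $\dot\psi_0\ge3-C\mu\ge2$ for $|x|\ge R_0$.

*Step 3: gluing.* Let $\varrho=c\langle x\rangle$, with $c$ so small that $|\dot\varrho|\le1$. Choose $R_1>\sup_{|x|\le R_0}(\varrho+|\psi_0|)$. Let $\Phi$ be a nondecreasing Gevrey function with $\Phi=0$ on $(-\infty,R_1]$ and $\Phi'=1$ on $[R_1+1,\infty)$. Put
$$\psi_1=\Phi(\varrho+\psi_0)-\Phi(\varrho-\psi_0).$$
This function vanishes near $|x|\le R_0$, and elsewhere $\dot\psi_0\pm\dot\varrho\ge1$. Hence $\dot\psi_1\ge0$ everywhere, and $\dot\psi_1\ge1$ outside some ball $|x|\le R$.

Take $f$ from Step 1 for this $R$. For large $C$, the function $\psi_2=C\psi_1+f$ satisfies $\dot\psi_2\ge1$ everywhere, and $\psi_2-\psi_0=O(\langle x\rangle)$. Finally set
$$\psi=\psi_0+\zeta(\iota\log\langle x\rangle)(\psi_2-\psi_0),$$
where $0\le\zeta\le1$, $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. For small $\iota>0$ we get $\dot\psi\ge1-C\iota\ge1/2$. A cutoff in $\tau/|\xi|^p$, equal to $1$ near $\Sigma$, completes the construction. ∎

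Choose $\vartheta\in\mathcal G^\theta(\mathbb R)$ with values in $J'$, equal to $t$ on $[0,T]$ and to $0$ for large $|t|$. From now on we replace $t$ by $\vartheta(t)$ in $A$ and in $\psi$. This does not change (1.2), and the preceding estimates now hold for all real $t$.

**Lemma 5.** *There is a bounded real invariant function $g$ such that, on each compact annulus in $\xi$,*
$$|\partial_x^\beta\partial^\alpha_{t,\tau,\xi}g|\le C^{|\alpha|+|\beta|+1}(\alpha!\beta!)^\theta\langle x\rangle^{-|\beta|}.\tag{3.3}$$
*Moreover, at $\tau=\lambda_k$ and wherever $\lambda_k$ is differentiable,*
$$|\xi|^{1-p}H_{\lambda_k}g\ge c\big(|\partial_xg|+\langle x\rangle^{-1-\eta}\big),\qquad H_{\lambda_k}g\ge\big|H_{\lambda_k}\log|\xi|\big|,\qquad(\partial_t+\partial_t\lambda_k\,\partial_\tau)g\le0.\tag{3.4}$$

*Proof.* Let $\phi\in\mathcal G^\theta$ be nondecreasing, with $\phi'=1$ on $[-1,1]$ and $\operatorname{supp}\phi'\subset[-2,2]$. Let $\varrho_R=(R^2+c^2|x|^2)^{1/2}$, with $c$ so small that $|\dot\varrho_R|\le1/8$. Set
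$$g_0=\int_1^\infty\phi\Big(\frac\psi{\varrho_R}\Big)\frac{dR}{R^{1+\eta}},\qquad I=\int_1^\infty\phi'\Big(\frac\psi{\varrho_R}\Big)\frac{dR}{\varrho_RR^{1+\eta}} .$$
The quotients $\psi/\varrho_R$ satisfy (3.3) uniformly in $R$, and hence so does $g_0$.

On the support of $\phi'(\psi/\varrho_R)$ we have $|\psi|\le2\varrho_R$. Therefore $\dot g_0\ge I/4$ and $|\partial_xg_0|\le CI$. Integrating only over $R\ge C\langle x\rangle$ gives $I\ge c\langle x\rangle^{-1-\eta}$.

By Lemma 3, $|H_{\lambda_k}\log|\xi||\le C|\xi|^{p-1}\langle x\rangle^{-1-\nu}$. Also, $(\partial_t+\partial_t\lambda_k\partial_\tau)g_0$ is bounded and vanishes for large $|t|$. We may thus take $g=C'g_0-C''\arctan t$, choosing first $C'$ and then $C''$ large. ∎

We can now define the weight. Put
$$M=\sup|g|,\qquad K=2M+3,\qquad\mathcal C(a)=\{\xi\neq0:|\log|\xi||\le a\}.$$
Choose functions of $\xi$ with values in $[0,1]$ such that:

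- $\chi_1=1$ on $\mathcal C(K+2)$ and $\operatorname{supp}\chi_1\subset\mathcal C(K+3)$;
- $W=0$ on $\mathcal C(K+3)$ and $W=1$ outside $\mathcal C(K+4)$;
- $\chi=1$ on $\mathcal C(K+5)$ and $\operatorname{supp}\chi\subset\mathcal C(K+6)$.

Fix $C_2$ such that $\langle\xi\rangle^\kappa\le C_2h^{-\kappa}$ whenever $h\xi\in\mathcal C(K+6)$. Put
$$C_1=2M+T+3,\qquad L=C_2(C_1+2).$$
Let $F\in\mathcal G^\theta$ be nondecreasing, equal to $0$ on $(-\infty,M+2]$ and to $1$ on $[M+3,\infty)$. Define
$$G=\chi\big(g+LF(g+\log|\xi|)+LF(g-\log|\xi|)\big)+(1-\chi)L .$$
Then $G$ satisfies (3.3) on all of $\mathbb R^{2n+2}$, and
$$G\ge-M,\qquad G\le M\ \text{ on }\mathcal C(2),\qquad G\ge L-M\ \text{ outside }\mathcal C(K).\tag{3.5}$$

The leading term of $\mathcal T$ is $-iZ$, where
$$Z=\delta h^{1-\kappa}\big(\partial_\xi G\cdot\partial_x-\partial_xG\cdot\partial_\xi+h^{p-1}(\partial_\tau G\,\partial_t-\partial_tG\,\partial_\tau)\big).$$
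Since $F'\ge0$, (3.4) gives, for $\xi\in\mathcal C(K+5)$ and $\tau=\lambda_k$,
$$\begin{aligned}Z(\tau-\lambda_k)&=\delta h^{1-\kappa}\big(H_{\lambda_k}G-h^{p-1}(\partial_t+\partial_t\lambda_k\partial_\tau)G\big)\\&\ge c\,\delta h^{1-\kappa}\big(|\partial_xg|+\langle x\rangle^{-1-\eta}\big).\end{aligned}\tag{3.6}$$
On the same annulus, $|\partial_xG|\le C|\partial_xg|$.

## 4. $L^2$ estimates for the localized Cauchy problem

Fix a small $\delta>0$. The constants $c,C$ may now depend on $\delta$, and $h$ is small depending on $\delta$. We study
$$P_h=D_t-ih^{-p}W(hD_x)-A(t,x,D_x)\chi(hD_x)$$
and its conjugates $e^{-\gamma t}P_he^{\gamma t}=P_h-i\gamma$. All estimates are uniform for
$$\delta h^{-\kappa}\le\gamma\le C_*h^{-p},\tag{4.1}$$
where $C_*$ is a large fixed constant. Put
$$\omega=h^p\gamma+W(\xi),\qquad\Delta=\operatorname{diag}(h^{d_k}),\qquad\mathcal P_\gamma=h^p\Delta(P_h-i\gamma)\Delta^{-1}.$$
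The symbol of $\mathcal P_\gamma$ is $\tau-i\omega-\chi A_0$ modulo $S(w)$, where $w=\sum_{j\ge1}h^j\langle x\rangle^{-\sigma_j}$. Define
$$\Gamma=\langle\tau\rangle^{-N}\operatorname{adj}(\tau-i\omega-\chi A_0),\qquad q=\langle\tau\rangle^{-N}\det(\tau-i\omega-\chi A_0).$$
Then
$$\operatorname{op}(\Gamma)\mathcal P_\gamma=\operatorname{op}(qI+b),\qquad b\in S(w).\tag{4.2}$$
Indeed, symbols depending only on $(\tau,\xi)$ multiply exactly, so each composition error from the principal part carries a factor $h\langle x\rangle^{-\sigma_1}$. The only unbounded factor is handled by $\Gamma\#\tau=\Gamma\tau+\frac i2h^p\partial_t\Gamma$. By Theorem 3, the symbols $\Gamma,q,b$ stay in a bounded subset of $\mathcal G^\theta$ that does not depend on $\delta$.

### 4.1. Conjugation of $\operatorname{op}(qI+b)$ by $e^\Lambda$

Set
$$\epsilon(x)=h^{1-\kappa}\big(\langle x\rangle^{-1}+h^{p-1}\big),\qquad\ell=\epsilon+h^{1/2}.$$
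For $0\le s\le1$ we have $\epsilon\ge h^{1-\kappa+(p-1)(1-s)}\langle x\rangle^{-s}$. Taking $s=\min(1,\sigma_j/r)$ gives
$$h^j\langle x\rangle^{-\sigma_j}\le h^{r(\kappa-\Xi_j)}\epsilon^r .$$
This is where the index $\Xi$ enters. The case $j=1$ also gives $\mu h^{1/2}\le\mu h^{1/r}\le\epsilon$. Thus
$$w\le Ch^{\beta_0}\epsilon^r,\qquad\mu\ell\le2\epsilon.\tag{4.3}$$

Introduce the metrics
$$\mathfrak g_0=dt^2+\frac{dx^2}{\langle x\rangle^2}+d\tau^2+d\xi^2,\qquad\mathfrak g=\frac1{\ell^2}\Big(dt^2+\frac{dx^2}{\langle x\rangle^2}\Big)+\frac{d\tau^2+d\xi^2}{\epsilon^2},$$
and the weight
$$m=\langle\tau\rangle^{-N}\prod_k\big(|\tau-\chi\lambda_k|+\omega+\epsilon\big).$$
By (3.2) and the choice of $W$, we have $c\epsilon^r\le m\le C$.

**Lemma 6.** *The metric $\mathfrak g$ and the weights $m,\epsilon$ are uniformly slowly varying and temperate. The Planck function is at most $h^{\kappa-1/2}$, and $q\in S(m,\mathfrak g)$.*

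*Proof.* On a $\mathfrak g$-ball of radius one, the values of $\langle x\rangle$ are comparable. By Lemma 3 and (4.3), $\tau-\chi\lambda_k$ and $\omega$ vary there by $O(\epsilon+\mu\ell)=O(\epsilon)$. This proves slow variation. The Planck function is
$$\max\Big\{\frac h{\ell\langle x\rangle\epsilon},\frac{h^p}{\ell\epsilon}\Big\}\le h^{\kappa-1/2}.$$

If $\mathfrak g_X(X-Y)\ge1$, the dual metric satisfies
$$\mathfrak g_X^\sigma(X-Y)\ge\max\{h^{1-2\kappa},\,h^{2p}|X-Y|^2\}.$$
The ratios of the metrics and of the weights at $X$ and $Y$ are at most $C(h^{-1}\langle X-Y\rangle)^C$. Since $\kappa>1/2$, temperance follows.

Finally, rescale a unit $\mathfrak g$-ball centered at $X$ to the Euclidean unit ball. There $|q|\le Cm(X)$. By (i), $q$ is the sum of a function of $(\tau,\xi)$ in $S(1)$ and a symbol in $S(\mu^r,\mathfrak g_0)$. Its rescaled derivatives of order $l\ge r$ are therefore bounded by
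$$C_l(\epsilon^l+\mu^r\ell^l)\le C_l'\epsilon^r\le C_l''m(X).$$
Interpolation bounds the derivatives of lower order. ∎

Let $Z^{(l)}$ be the $l$-th power of $Z$ with frozen coefficients, that is, $Z^{(l)}a(X)=\partial_s^l\,a(X+sZ(X))|_{s=0}$. Put
$$q_0=\sum_{l\le r}\frac{(-i)^l}{l!}Z^{(l)}q .$$

**Lemma 7.** *We have $q_0\in S(m,\mathfrak g)$ and*
$$e^\Lambda\operatorname{op}(qI+b)e^{-\Lambda}=\operatorname{op}(q_0+q_1)I+\operatorname{op}(b_1)+O_{L^2\to L^2}(h^{pr+1}),$$
*where $q_1\in S(h^{1-\kappa}m,\mathfrak g)$ and $b_1\in S(w)$.*

*Proof.* Apply Theorem 3 with $l_0(1-\kappa)\ge pr+1$. The operator $\mathcal T$ preserves $S(w)$, which gives $b_1$. In the finitely many terms $\mathcal T^lq$, expand every commutator up to a remainder in $S(h^{pr+1})$.

Let $\mathcal D$ be the algebra of differential operators
$$\sum c_\alpha\,\epsilon^{|\alpha|}\langle x\rangle^{|\alpha_x|}\partial_X^\alpha,\qquad c_\alpha\in S(1,\mathfrak g_0).$$
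These operators preserve $S(m,\mathfrak g)$, because $\epsilon\le\ell\le1$.

We have $h\langle x\rangle^{-1}+h^p=h^\kappa\epsilon$. Together with (3.3), this shows that the term of order $l$ in the expansion of $\mathcal T$ belongs to $h^{(l-1)\kappa}\mathcal D$. In particular $Z\in\mathcal D$, and all terms with $l\ge2$ contribute only to $q_1$.

Next, $Z^l-Z^{(l)}\in\epsilon\mathcal D$, since a derivative falling on a coefficient leaves a spare factor $\epsilon$. Finally, for $l>r$,
$$Z^{(l)}q\in S(\epsilon^l,\mathfrak g_0)\subset S(\epsilon m,\mathfrak g).$$
As $\epsilon\le2h^{1-\kappa}$, the lemma follows. ∎

### 4.2. Estimates from below

**Lemma 8.** *For small $h$, we have $|q_0|\ge ch^{N(p-1)\eta}m$.*

*Proof.* Suppose not. Then there are sequences $h\to0$, $\gamma$ and $X$ along which $q_0(X)=o(h^{N(p-1)\eta}m(X))$. We omit the sequence index and pass to subsequences freely.

Since $q_0=q+O(\epsilon)$, we have $q(X)\to0$. Hence $\tau$ is bounded and $\omega(\xi)\to0$. In particular $\xi\in\mathcal C(K+4)$, and $\chi=1$ near $\xi$. Also $\nabla W(\xi)\to0$, since $|\nabla W|\le CW^{1/2}$.

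At the point $X$, put
$$\epsilon_1=h^{1-\kappa}\big(|\partial_xg|+\langle x\rangle^{-1-\eta}+h^{p-1}\big),\qquad\epsilon_2=\epsilon_1+\omega,\qquad m_1=\prod_k\big(|\tau-\lambda_k|+\epsilon_2\big).$$
Then $ch^{(p-1)\eta}\epsilon\le\epsilon_1\le C\epsilon$, so $q_0(X)/m_1\to0$. By (3.1) and (3.2),
$$m_1\ge c\epsilon_2^r,\qquad\epsilon^{r+1}=o(\epsilon_2^r),\qquad\epsilon^2=o(\epsilon_2).\tag{4.4}$$

*A limiting polynomial.* Freeze $Z=Z(X)$, and let $e_\tau$ be the unit vector in the $\tau$ direction. Lemma 3 and the bound $|\partial_xG|\le C|\partial_xg|$ show that $s\mapsto(\tau-\lambda_k)(X+sZ)$ has Lipschitz constant at most $C\epsilon_1$ on any fixed interval, once $h$ is small. Consequently
$$f(s,z)=m_1^{-1}Q(X+sZ+\epsilon_2z\,e_\tau),\qquad s\in\mathbb R,\ z\in\mathbb C,$$
is locally uniformly bounded. It is a polynomial of degree $N$ in $z$. For $l>r$, (4.4) gives $\partial_s^lf=O(\epsilon^l/\epsilon_2^r)\to0$. Thus $f$ converges in $C^\infty_{\rm loc}$ to a polynomial $f_\infty(s,z)$ of degree at most $r$ in $s$.

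We may assume that $\omega(\xi)/\epsilon_2\to a\in[0,1]$. Since $|Z_\xi|\le C\epsilon_2$ and $\nabla W(\xi)\to0$, the functions $\omega(\xi+sZ_\xi)/\epsilon_2$ converge to $a$ in $C^\infty_{\rm loc}$. It follows that
$$\langle\tau\rangle^Nq(X+sZ)/m_1\to f_\infty(s,-ia)\quad\text{in }C^\infty_{\rm loc}.$$
By the definition of $q_0$, we get $f_\infty(-i,-ia)=0$. In other words, the polynomial $\varphi(s)=f_\infty(s,as)$ vanishes at $s=-i$.

*This polynomial has only real zeros.* With $Y=Z+\omega(\xi)e_\tau$, we have
$$\varphi(s)=\lim\prod_k\frac{(\tau-\lambda_k)(X+sY)}{|(\tau-\lambda_k)(X)|+\epsilon_2},\qquad s\in\mathbb R .$$
If $|(\tau-\lambda_k)(X)|/\epsilon_2\to\infty$, the $k$-th factor tends to $\pm1$. Consider one of the remaining indices, for which we may assume $(\tau-\lambda_k)(X)=O(\epsilon_2)$.

Let $X'$ be a point of differentiability of $\lambda_k$ at $\mathfrak g_0$-distance $O(\epsilon+\epsilon_2)$ from $X$. Let $X''$ be obtained from $X'$ by replacing its $\tau$ coordinate with $\lambda_k(X')$. Then $X''$ is also at distance $O(\epsilon+\epsilon_2)$ from $X$. Between $X$ and $X''$, both $\epsilon_1$ and the field $Z$, measured in $\mathfrak g_0$, change by
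$$O\big(\epsilon(\epsilon+\epsilon_2)\big)=o(\epsilon_2).$$
The differential of $\tau-\lambda_k$ is $\mathfrak g_0$-bounded and independent of $\tau$. Applying (3.6) at $X''$, and using $\omega\ge\delta h^{p-\kappa}$, we obtain
$$c\epsilon_2\le\langle d(\tau-\lambda_k)(X'),Y\rangle\le C\epsilon_2 .$$

This holds almost everywhere near each segment $\{X+sY:|s|\le S\}$, once $h$ is small, with $c,C$ independent of $S$. By Fubini's theorem and continuity it can be integrated along the segment itself. The $k$-th factor therefore converges to an increasing bi-Lipschitz function on $\mathbb R$. Let $s_k$ be its zero.

We conclude that $|\varphi(s)|$ is comparable on $\mathbb R$ to $\prod|s-s_k|$, the product being taken over the remaining indices. Hence $\varphi$ is divisible by $\prod(s-s_k)$, and the quotient is a nonzero constant. This contradicts $\varphi(-i)=0$. ∎

Let $\Pi$ be the Fourier projection onto $\{h\xi\in\mathcal C(K+1)\}$.

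**Proposition 1.** *Let $\delta>0$ be small and $h\le h_0(\delta)$. Suppose that $f$ has spatial frequencies in $\{h\xi\in\mathcal C(1)\}$, and let $u$ solve $P_hu=f$, $u(0)=0$. Then, in $L^2((0,T)\times\mathbb R^n)$,*
$$\|u\|\le e^{C_1\delta h^{-\kappa}}\|f\|,\qquad\|(1-\Pi)u\|\le e^{(C_1-L)\delta h^{-\kappa}}\|f\|.$$

*Proof.* The solution exists and is unique, because $P_h-D_t$ is a bounded operator on $L^2(\mathbb R^n)$ that depends continuously on $t$.

Choose $\tilde m\in S(m,\mathfrak g)$ comparable to $m$, and put $\mathcal M=\operatorname{op}(1/\tilde m)$. Then $\|\mathcal M\|\le Ch^{-pr}$, and $\mathcal M\epsilon^r$ is bounded. The operator $w^{-1}\operatorname{op}(b_1)$ is also bounded, so (4.3) gives $\mathcal M\operatorname{op}(b_1)=O(h^{\beta_0})$. By Lemmas 6 and 7,
$$\mathcal Me^\Lambda\operatorname{op}(qI+b)e^{-\Lambda}=\operatorname{op}(q_0/\tilde m)I+O(h^{\beta_0}).$$
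Lemma 8 and the sharp Gårding inequality give
$$\|\operatorname{op}(q_0/\tilde m)v\|^2\ge\big(ch^{2N(p-1)\eta}-Ch^{\beta_0}\big)\|v\|^2 .$$
The errors are absorbed by (3.1). Since $e^\Lambda\operatorname{op}(\Gamma)e^{-\Lambda}$ is bounded by Theorem 3, (4.2) yields
$$\|e^\Lambda v\|\le h^{-pr-1}\|e^\Lambda\mathcal P_\gamma v\|,\qquad v\in H^1(\mathbb R;L^2),\tag{4.5}$$
for all $\gamma$ in (4.1).

For $\gamma=C_*h^{-p}$ with $C_*$ large, we invert $\mathcal P_\gamma$ by a Neumann series around $h^pD_t-iC_*$. The inverse preserves support in $\{t\ge0\}$. For fixed $h$, (4.5) bounds $\mathcal P_\gamma$ from below uniformly in $\gamma$. Finitely many Neumann series in $\gamma$ therefore carry both properties down to $\gamma=\delta h^{-\kappa}$.

For this $\gamma$, and with $f$ extended by zero, it follows that
$$e^{-\gamma t}\Delta u=h^p\mathcal P_\gamma^{-1}(e^{-\gamma t}\Delta f).$$
Apply Lemma 2 to $G$ and to $-G$, using (3.5), and take adjoints in the last case:
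$$\|e^\Lambda e^{-\gamma t}\Delta f\|\le e^{(M+1)\delta h^{-\kappa}}\|\Delta f\|,$$
$$\|e^{-\Lambda}\|\le e^{(M+1)\delta h^{-\kappa}},\qquad\|(1-\Pi)e^{-\Lambda}\|\le e^{(M+1-L)\delta h^{-\kappa}}.$$
Combine these bounds with (4.5). Removing the time weight costs $e^{T\delta h^{-\kappa}}$, and the powers of $h$ are absorbed by one more factor $e^{\delta h^{-\kappa}}$. ∎

## 5. Gevrey well-posedness of the problem (1.2)

*Proof of Theorem 1.* It suffices to treat small $\rho$. Define $\delta$ and $\rho_1$ by
$$\rho=(C_1+2)\delta,\qquad\rho_1=\delta/C_2 .$$
Then $C_2\rho=L\delta$. Write $\mathcal X_\rho=L^2(0,T;H_{\rho;\theta})$. We first take $u_0=0$ and $f\in\mathcal X_\rho$.

*A parametrix.* For $h=2^{-k}h_0$, $k\ge0$, let $f_h$ be the Fourier projection of $f$ onto $\{1\le h|\xi|<2\}$. Let $f_*$ be its projection onto $\{h_0|\xi|<1\}$. Solve $P_hu_h=f_h$ with $u_h(0)=0$, and set
$$Ef=i\int_0^tf_*\,ds+\sum_h\chi_1(hD_x)u_h .$$
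Since $\|f_h\|\le e^{-\rho h^{-\kappa}}\|f\|_{\mathcal X_\rho}$, Proposition 1 gives
$$\|u_h\|\le e^{-2\delta h^{-\kappa}}\|f\|_{\mathcal X_\rho},\qquad\|(1-\Pi)u_h\|\le e^{-(L+2)\delta h^{-\kappa}}\|f\|_{\mathcal X_\rho}.\tag{5.1}$$
In particular $E:\mathcal X_\rho\to\mathcal X_{\rho_1}$ is bounded.

We omit the argument $hD_x$ from the cutoffs. From $\chi_1W=0$, $\chi_1\chi=\chi_1$ and $\chi_1f_h=f_h$, we get $P\chi_1u_h=f_h+R_hf$, where
$$R_hf=[\chi_1,A]\chi u_h=-(1-\chi_1)A\Pi u_h+[\chi_1,A]\chi(1-\Pi)u_h .$$
The frequency supports of $1-\chi_1$ and $\Pi$ are at distance at least $c/h$. By Lemma 1 and (5.1),
$$\|R_hf\|_{\mathcal X_\rho}\le Ch^{-m_0}e^{(L-2)\delta h^{-\kappa}}\big(e^{-c_1h^{-\kappa}}+e^{-L\delta h^{-\kappa}}\big)\|f\|_{\mathcal X_\rho},$$
where $c_1>0$ does not depend on $\delta$. We may assume $L\delta\le c_1$. Then $\|\sum_hR_h\|\le1/4$ if $h_0$ is small. Thus $PE=I+R$, with
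$$Rf=\sum_hR_hf-iA\int_0^tf_*\,ds .$$

*Inversion of $I+R$.* The operator $\sum_hR_h$ is causal: its values on $(0,t)$ depend only on $f|_{(0,t)}$. Its norm is therefore at most $1/4$ on each $L^2(0,t;H_{\rho;\theta})$.

For $\gamma>0$, the weight $e^{-2\gamma t}$ on $(0,T)$ is a positive superposition of indicator functions of such intervals. So the same bound holds in the equivalent norm $\|e^{-\gamma t}f\|_{\mathcal X_\rho}$. In this norm the second term of $R$ is $O(1/\gamma)$, because $f_*$ has bounded frequencies. Hence $I+R$ has a causal inverse on $\mathcal X_\rho$.

The function $u=E(I+R)^{-1}f\in\mathcal X_{\rho_1}$ solves $Pu=f$. By the equations for the terms of $E$ and Lemma 1, the series converges in $H^1(0,T;H_{\rho_1/2;\theta})$. This gives $u(0)=0$ and, by causality, the estimate (1.3). If $f$ is continuous in time, then $u\in C^1([0,T];H_{\rho_1/4;\theta})$.

For general data, write $u=u_0+v$ and solve $Pv=f+Au_0$, $v(0)=0$, with $\rho/2$ in place of $\rho$.

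*Uniqueness.* Replacing $\sigma_j$ by $\min_{1\le j'\le j}\sigma_{j'}$ does not change $\Xi$. After this replacement, the formal adjoint $P^*$ with time reversed satisfies (i)–(iv), up to an overall sign. Indeed, its roots are $-\lambda_k$, and its generalized bicharacteristics are those of $P$ run backwards.

So for each $\varphi\in C([0,T];H_{\rho;\theta})$ we can solve $P^*v=\varphi$ with $v(T)=0$. If $u\in C([0,T];L^2)$ satisfies $Pu=0$ and $u(0)=0$, integration by parts gives $\int_0^T\langle u,\varphi\rangle\,dt=0$. Hence $u=0$. ∎

## 6. Optimality of the Gevrey index

We use Gaussian quasimodes, as in the theory of pseudospectra [Da]. The coefficient $b$ is chosen so that they are exact solutions near their centers.

*Proof of Theorem 2.* Let $R=h^{1-p}$ if $\sigma_j\le r$. If $\sigma_j>r$, let $R=h^{-\iota}$ with $\iota>0$ small. Put $\gamma=h^{-\kappa}$ and $\epsilon=h^{1-\kappa}/R$. The assumption on $\theta$ gives
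$$h^{-j}\epsilon^r\le R^{-\sigma_j},\qquad Rh^{p-1}\le1.\tag{6.1}$$
With $y=x/R-5\xi_0$, set
$$w(x)=\exp\big(i\xi_0\cdot x/h-\gamma|y|^2\big),\qquad z=h^{-p}\tau_0-i\gamma .$$
Then
$$w^{-1}\circ hD_x\circ w=\xi_0+\epsilon(2iy+\gamma^{-1}D_y),\qquad h^pz=\tau_0-i\epsilon Rh^{p-1}.$$

The roots of $Q$ are Lipschitz, so $Q$ vanishes to order $r$ at $(\tau_0,\xi_0)$ in all variables. Therefore
$$h^{pN}Q(z,D_x)w=\epsilon^rB_1(y)\,w,\qquad(h\xi_0\cdot D_x)^{pN-j}w=(1+\epsilon B_2(y))\,w,$$
where $B_1,B_2$ are polynomials whose degrees and coefficients are bounded uniformly in $h$.

Take a cutoff $\zeta_1$ equal to $1$ on $|y|\le2$ and supported in $|y|\le3$. For small $h$ put
$$b_h=h^{-j}\epsilon^r\,\zeta_1(y)\frac{B_1(y)}{1+\epsilon B_2(y)} .$$
This function is supported in $2R\le|x|\le8R$. By (6.1) it satisfies the estimates required of $b$, uniformly in $h$. Let $b=\sum b_h$, the sum being taken over a sequence $h\to0$ for which these annuli are disjoint.

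Take $\zeta$ equal to $1$ on $|y|\le1$ and supported in $|y|\le2$, and let $u_h=e^{izt}\zeta(y)w$. By construction,
$$\big(Q(D_t,D_x)-b\,(\xi_0\cdot D_x)^{pN-j}\big)u_h=e^{izt}a_hw .$$
Here $h^Ca_h$ is bounded in $\mathcal G^\theta$, and $a_h$ is supported in $1\le|y|\le2$, where $|w|\le e^{-\gamma}$.

Cauchy's inequalities on polydiscs of radius $\min(|\alpha|h,1)$ give
$$|\partial^\alpha w|\le C^{|\alpha|}(h^{-1}+|\alpha|)^{|\alpha|}|w|\qquad\text{for }|y|\le2 .$$
So for $a=\zeta$ or $a=a_h$, Leibniz's rule yields
$$\|\langle D\rangle^{l\kappa}(aw)\|_{L^2}\le h^{-C}C^l(\gamma+l)^l\sup_{\operatorname{supp}a}|w|,\qquad l\ge0 .$$
Summing the exponential series, we obtain for small $\rho$
$$\|\zeta w\|_\rho\le h^{-C}e^{C\rho\gamma},\qquad\|a_hw\|_\rho\le h^{-C}e^{(C\rho-1)\gamma},$$
with $C$ independent of $\rho$. On the other hand, $\|u_h(T)\|_{L^2}\ge h^Ce^{\gamma T}$.

If the problem were well-posed, (1.3) would apply to the vector $(D_t^ku_h)_{k<N}$. It would give
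$$e^{\gamma T}\le C_\rho h^{-C}e^{C\rho\gamma}\big(1+e^{\gamma(T-1)}\big).$$
When $C\rho<\min(T,1)$, this fails as $h\to0$. ∎

**Remark 3.** For nontrapping scalar principal parts with constant coefficients and maximal multiplicity $r\ge2$, the two theorems leave one case undecided: $\sigma_1>r$ with $\theta=1/\Xi=r/(r-1)$. We have also not tried to lower the Gevrey regularity in $t$ assumed in (i) and (ii).

## 7. Appendix

The proof of Theorem 3 combines a weighted form of Sjöstrand's symbol algebra [Sj] with Ovsyannikov's method of scales of Banach spaces.

*Proof of Theorem 3.* Let $d=2n+2$. Choose $\varphi\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\mathbb Z^d}\varphi(\cdot-k)=1$. Put
$$a_k=\varphi(D_X-k)a,\qquad[a]_\rho=\sum_ke^{\rho|k|^\kappa}\|a_k\|_\infty .$$
If $a\in\mathcal G^\theta$, integration by parts gives $\|a_k\|_\infty\le C^{l+1}l!^\theta\langle k\rangle^{-l}$ for all $l$. Hence $\|a_k\|_\infty\le Ce^{-c|k|^\kappa}$. Together with Bernstein's inequality, this shows that a set is bounded in $\mathcal G^\theta$ exactly when some $[\,\cdot\,]_\rho$ with $\rho>0$ is bounded on it. By the Calderón–Vaillancourt theorem, $\|\operatorname{op}(a)\|\le C_\rho[a]_\rho$.

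The symbol $a_k\#b_l$ is obtained by applying the Fourier multiplier $e^{i\sigma_h(\zeta,\zeta')/2}$ to $a_k\otimes b_l$ and restricting to the diagonal. Here $\sigma_h$ is an antisymmetric bilinear form with coefficients of modulus at most $h$. The spectrum of the result lies in $k+l+[-2,2]^d$.

Localize the multiplier to fixed-size cubes about $(k,l)$. There $\sigma_h$ is the sum of an affine function and $\sigma_h(\zeta-k,\zeta'-l)$. Affine phases do not change the $L^1$ norm of the inverse Fourier transform. This norm is therefore $O(1)$ for the localized multipliers $e^{is\sigma_h/2}$, $|s|\le1$. Since $|k+l|^\kappa\le|k|^\kappa+|l|^\kappa$, we get
$$[a\#b]_\rho\le C[a]_\rho[b]_\rho\qquad(0<\rho\le1),$$
which proves the first assertion.

The multiplier of the commutator is
$$2i\sin(\sigma_h/2)=i\sigma_h\int_0^1\cos(s\sigma_h/2)\,ds .$$
Using both expressions, we find
$$\|G_k\#a_l-a_l\#G_k\|_\infty\le C\min\{1,h\langle k\rangle\langle l\rangle\}\,\|G_k\|_\infty\|a_l\|_\infty .$$
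Choose $\rho_0\le1$ such that $[G]_{2\rho_0}<\infty$ and $[\,\cdot\,]_{\rho_0}$ is bounded on $\mathcal B$. Let $0<\rho<\rho'\le\rho_0$ and $|\delta|\le1$. The inequalities $\min(1,s)\le s^\kappa$ and $\min(1,s)\le s$ give, respectively,
$$[\mathcal Ta]_\rho\le\frac{C|\delta|}{\rho'-\rho}[a]_{\rho'},\qquad[\mathcal Ta]_\rho\le C_{\rho,\rho'}h^{1-\kappa}[a]_{\rho'} .$$
Iterating the second bound gives $[\mathcal T^{l_0}a]_{\rho_0/2}\le C_{l_0}h^{l_0(1-\kappa)}$. Iterating the first in $l$ equal steps then gives
$$[\mathcal T^{l+l_0}a]_{\rho_0/4}\le\Big(\frac{4C|\delta|l}{\rho_0}\Big)^lC_{l_0}h^{l_0(1-\kappa)} .$$
Since $\Lambda$ is bounded, $e^\Lambda\operatorname{op}(a)e^{-\Lambda}=\sum_l\operatorname{op}(\mathcal T^la)/l!$. If $8eC|\delta|\le\rho_0$, summing the tail of this series proves the theorem. ∎

*Proof of Lemma 1.* Decompose each coefficient as $a=\sum a_k$, now in the variable $x$ only. Decompose $u$ orthogonally into unit frequency cubes. Almost orthogonality gives
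$$\|a_ku\|_\rho\le Ce^{\rho|k|^\kappa}\|a_k\|_\infty\|u\|_\rho\le Ce^{-(c-\rho)|k|^\kappa}\|u\|_\rho .$$
Only the terms with $|k|\ge\operatorname{dist}(S,\operatorname{supp}\hat u)-\sqrt n$ contribute to $1_S(D_x)Au$. Summing over them, for $\rho\le c/2$, proves the lemma. ∎
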